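# New Galois Invariants From A Hidden SO(8) Symmetry Of Seiberg-Witten Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dessins d'enfants that arise in $U(N)$ gauge theory with three distinct quark masses. We show that the Weyl group of $SO(8)$ acts on them by an explicit combinatorial rule, and that this action commutes with ${\rm Gal}(\bar{\mathbb Q}/\mathbb Q)$. The action changes the number of edges, the valency lists and the monodromy group, so known Galois invariants of a dual dessin give new invariants of the original one. In infinitely many cases these separate dessins that have the same valency lists, confinement index, monodromy group, Nielsen class, lifting invariant and cartographic group.

## 1. Introduction

Ashok, Cachazo and Dell'Aquila [1] observed that rigid factorizations of Seiberg-Witten curves are the equations that define Grothendieck's dessins d'enfants. They proposed gauge theory as a source of Galois invariants, and proved that the confinement index $t$ of a tree is one. For theories with matter they found two $U(10)$ vacua in different Galois orbits which no available order parameter could tell apart.

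The confinement index does not go beyond the classical invariants. It records whether the Belyi map factors through a Chebyshev polynomial, which is visible in the monodromy. In essence it appears already in the work of Pakovich [2], as the order $N/t$ of a torsion divisor. Bogatyrev and Gendron [3] have since classified the components of the spaces of Pell-Abel equations that describe the $\mathcal N=1$ branches of the pure theory. Other links between dessins and $\mathcal N=2$ theories were explored in [4].

On the mathematical side, the standard invariants are the valency lists, the monodromy group with its Nielsen class, the lifting invariants of Fried and Serre, and the monodromy groups of composites with Belyi extending maps [5,6]. The last of these include the cartographic group. There are also Zapponi's sign for certain trees [7] and Ellenberg's braid invariants [5]. A recent comparison of many of these is [8].

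In this article we obtain from gauge theory invariants that are independent of the standard ones. They come from a duality between rigid factorizations in *different* gauge theories.

The plan is as follows. The rest of this section gives the physical motivation and states the results. Section 2 attaches lengths and charges to a dessin, and Section 3 proves the duality. Section 4 contains examples, including the infinite family that shows the invariants are new. Section 5 lists open questions. Belyi extending maps are treated in Appendix A.

### 1.1. Physics Preliminaries

Consider a $U(N)$ theory with flavours of masses $0,1,\mu$ and multiplicities $p_1,p_2,p_3$, and put $p_4=2N-p_1-p_2-p_3$. For a cubic superpotential, the Argyres-Douglas points of [1,9] solve
$$y_{SW}^2=P_N^2+B=Q_4^3\,R_{N-6}^2,\qquad B\propto z^{p_1}(z-1)^{p_2}(z-\mu)^{p_3}. \tag{1.1}$$
The Belyi map is $\beta=1+P_N^2/B$. Its dessin has four trivalent vertices and four faces, of valencies $p_i$.

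The generating function of chiral operators is $T\,dz=d\log(P_N+y_{SW})$. As shown in [9], it defines a Strebel differential
$$q=(2T\,dz-d\log B)^2=\frac{d\beta^2}{\beta(\beta-1)}=\frac{Q(z)}{F(z)^2}\,dz^2,\qquad F=z(z-1)(z-\mu), \tag{1.2}$$
with $Q\propto Q_4$.

Now $y^2=Q/F^2$ is also the Seiberg-Witten curve of the $SU(2)$ theory with four flavours [10], written in Gaiotto's form [11] with coupling $\mu$ and mass parameters $p_i$. That theory has $SO(8)$ flavour symmetry. The Weyl group $\mathcal W$ of $SO(8)$, of order 192, fixes $\mu$. It is generated by the sign changes of the $p_i$ and the reflection
$$\rho:\ p_i\mapsto p_i-\tfrac12(p_1+p_2+p_3+p_4). \tag{1.3}$$
In the $U(N)$ theory, $\rho$ mixes the numbers of colours and flavours, so it is not a symmetry of (1.1).

The reflection itself is well known as Okamoto's symmetry of Painlevé VI [12], which Boalch related to the Regge symmetry [13]. Its combinatorial counterpart is also known: the four-punctured sphere has exceptional cluster automorphisms [14,15]. What we add is that the reflection takes dessins to dessins, and the consequences of this for the Galois action.

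### 1.2. The Results

We work with all clean planar dessins that have at most four faces and leaves in total, marked as in Section 2.1. They include every solution of (1.1).

• *The Duality.* For every marked dessin $D$ with data $(\mu,p)$ and every $w\in\mathcal W$, there is a unique marked dessin $wD$ with data $(\mu,wp)$. It is computed from the drawing of $D$ by the rule (3.5), and
$$(wD)^g=w(D^g)\qquad\text{for all } g\in{\rm Gal}(\bar{\mathbb Q}/\mathbb Q). \tag{1.4}$$
Hence $D\mapsto I(wD)$ is a Galois invariant whenever $I$ is.

• *Independence From The Standard Invariants.* Let $b\ge2$, and let $a>7b$ be odd and coprime to $b$. Let $\mathcal P(a,b)$ be the set of dessins that solve (1.1) with $N=3a$ and face valencies
$$(a+2b,\ 2a-b,\ 2a+b,\ a-2b). \tag{1.5}$$
This set has at least $2b-1$ members. All have $t=1$, monodromy group $S_{6a}$, the same Nielsen class and trivial lifting invariant. For any $d$ and all large enough $a$, their composites with each Belyi extending map of degree at most $d$ also have equal valency lists and monodromy groups. Nevertheless, the monodromy group of $\rho D$ is imprimitive for exactly one member $D$.

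The proofs use no physical assumptions.

## 2. Dessins With Four Sites

### 2.1. Mathematical Preliminaries

As in [1], a clean dessin on the sphere is a connected plane graph. Its vertices, edge midpoints and face centres lie over $\beta=0,1,\infty$ respectively.

A *marking* is a choice of four distinct numbered *sites*, each a face or a vertex, such that every face and every leaf is a site. We place the sites at $(z_1,z_2,z_3,z_4)=(0,1,\mu,\infty)$. For a vertex we set $p_i=0$, and for a face we let $|p_i|$ be its valency. The sign of $p_i$ is part of the marking.

A *metric graph* is a connected plane graph marked in the same way, with positive real edge lengths and no unmarked bivalent vertices. Here $|p_i|$ is the perimeter of a face. Erasing unmarked bivalent vertices identifies marked dessins with metric graphs whose lengths are integers.

Let $X=(\mathbb C\setminus\{0,1\})\times(\mathbb R^4\setminus\{0\})$. We use the following form of Strebel's theorem, which allows vanishing perimeters [16,17].

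For each $(\mu,p)\in X$ there is a unique differential $q_{\mu,p}=Q\,dz^2/F^2$, with $\deg Q\le4$, that has the following property. In the metric $|q|^{1/2}/2\pi$, the sphere consists of a connected graph together with a half-infinite cylinder of circumference $|p_i|$ around each $z_i$ with $p_i\ne0$. At such a point $\sqrt q$ has residues $\pm p_i$, and the remaining $z_i$ lie on the graph. The resulting map from $X$ to the space of metric graphs is a homeomorphism, where shrinking an edge to length zero contracts it.

For a dessin, $q_{\mu,p}=d\beta^2/\beta(\beta-1)$ [18]. Indeed, if $\beta=(2-\lambda-\lambda^{-1})/4$, this differential equals $(d\log\lambda)^2$.

In particular, a marked dessin is determined by $(\mu,p)$. The Galois group acts on the coefficients of $\beta$, so its action on marked dessins is
$$g:\ (\mu,p)\mapsto(g(\mu),p). \tag{2.1}$$

### 2.2. Lengths And Charges

We regard $Q$ as a binary quartic, so that it may have roots at infinity. A vertex of valence $k$ is a root of multiplicity $k-2$ if it is unmarked, and of multiplicity $k$ if it is marked.

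Let $X^\circ\subset X$ be the set where $Q$ has four distinct roots. It consists of the graphs whose unmarked vertices are trivalent and whose marked vertices are leaves.

In such a graph every loop bounds a face. Call a site *pendant* if it is a leaf or a face bounded by a loop. The edge joining it to the rest of the graph is its *stem*. Erasing the loops turns every pendant site into a leaf, and we call the resulting graph the *core*.

If there are $k$ pendant sites, the core is loopless and has $4-k$ faces. By Euler's formula it has $4-k$ trivalent vertices. The possibilities are:

- $k=0$: the tetrahedron, or a square with two opposite sides doubled;
- $k=1$: a triangle with one side doubled and a stem at the opposite vertex;
- $k=2$: a double edge with a stem at each end;
- $k=3$: a star with three stems.

All of these except the tetrahedron and the star are *necklaces*. A necklace has two edges, the *links*, which separate the same two faces. The links alternate with two beads, and each bead is either a bigon or a stem pointing into one of those two faces.

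We now define six lengths $\ell_r>0$ and six charges $v_r\in\mathbb R^4$. Let $e_i$ be the standard basis and let $\epsilon_i={\rm sign}\,p_i$.

• An edge of the core that is not a stem separates two distinct faces $i,j$. It contributes its length, with charge $\epsilon_ie_i+\epsilon_je_j$.

• A stem of length $m$, lying in face $j$ and leading to the pendant site $i$, contributes two lengths and two charges:
$$\ell_\pm=m+\max(\pm p_i,0),\qquad v_\pm=\pm e_i+\epsilon_je_j. \tag{2.2}$$
Thus $m=\min(\ell_+,\ell_-)$ and $p_i=\ell_+-\ell_-$.

Adding up the perimeters of the faces gives
$$p=\sum_{r=1}^6\ell_r v_r. \tag{2.3}$$
Finally, let $\langle r,s\rangle$ be the number of trivalent vertices of the core at which edge $s$ follows edge $r$ clockwise, minus the number at which it follows counterclockwise. These conventions are adapted from tagged triangulations and their quivers [19,14].

A *cell* is the subset of $X^\circ$ with a given marked core and given signs at the non-pendant sites. The lengths define a continuous bijection from $\mathbb R_{>0}^6$ onto the cell. It is injective because an orientation-preserving automorphism of a plane graph that fixes four sites is trivial. Since $\dim X=6$, invariance of domain shows that cells are open. *The cells are therefore the connected components of $X^\circ$.*

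The charges and the pairing determine the cell. The pendant sites are those $i$ for which $e_i$ occurs with both signs, and the charges then say which sites are adjacent to each edge. By the list above, this fixes the core, with its edges named, up to a reflection of the sphere. A reflection reverses the pairing, which is never identically zero.

## 3. The Duality

### 3.1. A Criterion In Terms Of Periods

Put $S=p_1+p_2+p_3$ and $\kappa=S^2-p_4^2$. The differentials $y^2dz^2=Q\,dz^2/F^2$ with the required residues form the one-parameter family
$$y^2=\Big(\sum_{i=1}^3\frac{p_i}{z-z_i}\Big)^2-\frac{\kappa z+h}{F(z)},\qquad h\in\mathbb C. \tag{3.1}$$
Suppose that $Q$ has four distinct roots, so that (3.1) defines a curve $\Sigma$ of genus one. Let $\omega=y\,dz$. We recall the proof of a standard criterion: *$\omega^2=q_{\mu,p}$ if and only if all periods of $\omega$ are imaginary.*

If $\omega^2=q_{\mu,p}$, then $\Sigma$ minus the poles retracts onto the preimage of the graph, along which $\omega$ is imaginary.

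Conversely, suppose that the periods are imaginary. Then $u={\rm Re}\int\omega$, integrated from a branch point, is single valued. It is odd under $y\to-y$, so it vanishes at all four branch points. These include all zeroes of $\omega$ and all $z_i$ with $p_i=0$. Hence $u$ is a proper submersion from $\{0<u<\infty\}$ onto $(0,\infty)$. This set is therefore a union of half-infinite cylinders, one for each nonzero $p_i$. They project bijectively onto the complement of the graph $u=0$ and the poles, which is the Strebel property.

It follows that $h$ depends continuously on $(\mu,p)\in X^\circ$. Since the residues are real, the criterion amounts to two real equations for $h$. The derivative $\partial_h\omega=-dz/(2Fy)$ is a nonzero holomorphic differential, whose two periods are independent over $\mathbb R$. So the implicit function theorem applies.

### 3.2. The Reflection As A Translation Of A Cubic

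The following is Okamoto's transformation, written for the spectral curve. Set
$$\eta=y+\sum_{i=1}^3\frac{p_i}{z-z_i},\qquad \xi=\eta z,\qquad L_i=\xi-z_i\eta .$$
After multiplication by $\eta F$, equation (3.1) becomes the plane cubic
$$L_1L_2L_3-2\sum_{i=1}^3p_iL_jL_k+\kappa\xi+h\eta=0,\qquad \{i,j,k\}=\{1,2,3\}. \tag{3.2}$$
The map from $\Sigma$ is birational onto its image, since $z=\xi/\eta$. The image has genus one, so it is the whole cubic.

Let $c=S+p_4$ and $p'=\rho p$. Substitute $\xi=\xi'+c$ and $L_i=L_i'+c$. The left side of (3.2) becomes
$$L_1'L_2'L_3'-2\sum_i p_i'L_j'L_k'+c\sum_i(c-2S+2p_i)L_i'+\kappa\xi'+h\eta+c\big[(c-S)^2-p_4^2\big].$$
The constant term vanishes. In the linear part, the coefficient of $\xi'$ is
$$\kappa+3c^2-4cS=(S-\tfrac32c)^2-(p_4-\tfrac12c)^2=\kappa'.$$
We therefore recover (3.2) with the same $\mu$, with $p'$ in place of $p$, and with
$$h'=h-c\sum_{i=1}^3z_i(c-2S+2p_i). \tag{3.3}$$

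Put $z'=\xi'/\eta=z-c/\eta$ and $y'=\eta-\sum_i p_i'/(z'-z_i)$. The function $z'$ is not constant, because the cubic is not a line. The pair $(z',y')$ satisfies the primed version of (3.1) and generates the function field of $\Sigma$. Since $\Sigma$ has genus one, the new quartic again has four distinct roots.

The differential $\omega'=y'dz'$ satisfies
$$\omega'-\omega=c\,d\log\eta+\sum_{i=1}^3p_i\,d\log(z-z_i)-\sum_{i=1}^3p_i'\,d\log(z'-z_i). \tag{3.4}$$
Every period of the right side is $2\pi i$ times a real linear form in $p$. By Section 3.1, if $\omega^2=q_{\mu,p}$ then $\omega'^2=q_{\mu,\rho p}$.

Thus the involution $(\mu,p)\mapsto(\mu,\rho p)$ preserves $X^\circ$. Being a homeomorphism, it maps each cell onto a cell.

### 3.3. Action On Lengths And Charges

Near a point of a cell, let $V$ be the real vector space of functions spanned by the $p_i$ and the periods of $\omega/2\pi i$. The residues are $\pm p_i$ and $H_1(\Sigma)$ has rank two, so $\dim V\le6$.

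Each $\ell_r$ lies in $V$. For an edge that is not a stem, the two lifts form a cycle $\gamma_r$, which we orient so that its period is $2\ell_r$. For a stem, take the path that runs along the stem, around the pendant site and back, following the boundary of the surrounding face. It lifts to a cycle $\gamma_+=\gamma_-$, homologous in $\Sigma$ to the two lifts of the stem. Its period is
$$2m+|p_i|=2\ell_\pm\mp p_i .$$

The $\ell_r$ are independent coordinates, so they form a basis of $V$. It also follows that the period map $H_1(\Sigma,\mathbb R)\to V/\langle p_1,\dots,p_4\rangle$ is an isomorphism, sending $\gamma_r$ to $2\ell_r$.

By (3.4), $\omega'$ defines the same space $V$ and the same isomorphism. So the lengths $\ell'_r$ in the image cell are locally linear in the $\ell_r$, and hence linear on the whole cell. A linear bijection of $\mathbb R^6_{>0}$ permutes the extremal rays of this cone. After renumbering, we have $\ell_r'=c_r\ell_r$ with constants $c_r>0$.

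Applying (2.3) to both cells gives $\rho v_r=c_rv_r'$. All charges have norm $\sqrt2$ and $\rho$ is orthogonal, so $c_r=1$. The period isomorphism then gives $\gamma_r'=\gamma_r$.

It remains to identify $\langle r,s\rangle$ with the intersection number $\gamma_r\cdot\gamma_s$. Lifts of different edges meet only over trivalent vertices. There we can choose a coordinate $\zeta$ on $\Sigma$ such that $\omega/2\pi i=d(\zeta^3)$ and $\zeta^2$ is a coordinate on the sphere. The three lifts are lines through the origin, directed along $e^{2\pi ik/3}$. They project to the rays in the directions $e^{-2\pi ik/3}$. Line $k$ meets line $k+1$ positively, and ray $k+1$ follows ray $k$ clockwise, as required.

We have proved the following rule for $w=\rho$:
$$\ell_r'=\ell_r,\qquad v_r'=w\,v_r,\qquad \langle r,s\rangle'=\langle r,s\rangle . \tag{3.5}$$
For sign changes it is immediate from the definitions, so it holds for all $w\in\mathcal W$. By Section 2.2, it determines the new graph.

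### 3.4. Dual Dessins As Galois Invariants

Now let $(\mu,p)$ be any point of $X$. In its graph, open each marked vertex into a small face, and split the vertices of higher valence into trivalent ones. Give the new edges length $\delta$. As $\delta\to0$ we obtain a path in a single cell that converges to $(\mu,p)$.

The image of this path under $w$ lies in a single cell, has the same lengths $\ell_r$, and converges to $(\mu,wp)$. By the continuity in Strebel's theorem, the graph at $(\mu,wp)$ is given by (3.5), with the edges of length zero contracted.

By (2.2), the edge lengths of either limiting graph generate the same additive group as the limiting $\ell_r$. So one graph has integer lengths if and only if the other does. This proves that $wD$ is a dessin whenever $D$ is.

The Galois action (2.1) changes only $\mu$, while $w$ changes only $p$. Hence the two commute, which proves (1.4). In particular, the marked dessins $D$ and $wD$ have the same field of moduli $\mathbb Q(\mu)$.

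For a solution of (1.1), the multiset $\{I(wD):w\in\mathcal W\}$ does not depend on the marking, because permutations of the sites normalize $\mathcal W$. If all $p_i>0$, then applying $\rho$ directly, or after changing the sign of $p_1$, gives dessins with valencies
$$\big(|N-p_1|,\dots,|N-p_4|\big)\quad\text{and}\quad\big(N,\ |N-p_1-p_2|,\ |N-p_1-p_3|,\ |N-p_1-p_4|\big).$$

The confinement index of a solution of (1.1), defined combinatorially as in [1], is the greatest common divisor of the edge lengths. It is the largest $m$ for which the dessin comes from a clean dessin by the multiplication map of degree $m$. That map is defined over $\mathbb Q$, so $t$ is a Galois invariant here too, as suggested in [1]. By (3.5) it is unchanged by the duality. The other invariants do change, as we now show.

## 4. Examples

### 4.1. $U(10)$ With Flavour And Pure $U(5)$

For a tetrahedron with all $p_i>0$, the charges are $e_i+e_j$. The element $-\rho\in\mathcal W$ sends $e_i+e_j$ to $e_k+e_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Thus *exchanging the lengths of opposite edges of a tetrahedral dessin commutes with the Galois action.*

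The two $U(10)$ dessins in Section 6.1 of [1] are tetrahedra whose opposite edges are equal, with lengths $(1,2,2)$ and $(1,1,3)$. Take $p=(5,5,5,-5)$, so that $\rho p=(0,0,0,-10)$. The reflected charges are $\pm e_k-e_4$. The duals are therefore stars with legs $(1,2,2)$ and $(1,1,3)$, which are vacua of the pure $U(5)$ theory.

Their refined valency lists are $\{3,1,1\},\{2,2,1\}$ and $\{3,2\},\{2,1,1,1\}$. So the two $U(10)$ vacua are separated by the data that [1] relates to holomorphic order parameters, once it is evaluated in the dual theory. In this symmetric case the star is also a quotient of the tetrahedron. The next family has no such explanation.

### 4.2. An Infinite Family In $U(3a)$ Gauge Theory

We now prove the second result of Section 1.2. Mark the members of $\mathcal P(a,b)$ by $(a+2b,\,2a-b,\,2a+b,\,2b-a)$. Then $-\rho$ maps $\mathcal P(a,b)$ bijectively onto the solutions of (1.1) with
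$$p=(a,\ 3b,\ b,\ 3a). \tag{4.1}$$
The dessins $\rho D$ and $-\rho D$ differ only in the signs of the marking. In both (1.5) and (4.1), the four valencies have no common factor.

• *When Can The Belyi Map Decompose?*

The monodromy group is imprimitive exactly when $\beta=f\circ\phi$ with both degrees at least two. Suppose this holds for a solution of (1.1) whose face valencies have no common factor. Then $f$ is a Belyi map with ramification indices at most 2 over $1$ and at most 3 over $0$.

If $f$ had no trivalent vertex, its graph would be a cycle or a path. A cycle would force every vertex of $\beta$ to be even. A path has a single pole, whose order $\deg f$ would divide every $p_i$. So $f$ has a trivalent vertex. The map $\phi$ is unramified over each such vertex, and all the preimages are trivalent. Hence $\deg\phi\le4$, and if $\deg\phi=4$ then $f$ has only one trivalent vertex.

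By Riemann-Hurwitz, $\phi$ cannot be totally ramified at four points. So two faces have the same image under $\phi$. Their valencies are proportional to two ramification indices whose sum is at most $\deg\phi$. Therefore *two face valencies are in the ratio 1, 2 or 3, and the ratio 3 requires $\deg\phi=4$.*

• *The Standard Invariants*

Since $a>7b$, the ratios of the valencies (1.5) satisfy
$$1<\frac{a+2b}{a-2b},\ \frac{2a+b}{2a-b},\ \frac{2a\pm b}{a+2b}<2<\frac{2a\pm b}{a-2b}<3 .$$
So every member of $\mathcal P(a,b)$ has primitive monodromy, of degree $n=6a\ge90$.

Let $\sigma_0$ and $\sigma_1$ be the monodromies around $0$ and $1$. The permutation $\sigma_0^2$ moves exactly 12 points. Liebeck and Saxl [20] proved that, in a primitive group of degree $n$ not containing $A_n$, every nontrivial element moves at least $2(\sqrt n-1)$ points. This exceeds 12, so our group contains $A_n$. It is $S_n$, because $\sigma_1$ is a product of $3a$ transpositions and $a$ is odd.

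In $S_n$ the Nielsen class is determined by the cycle types. The two lifts of $\sigma_1$ to a Schur cover of $S_n$ are conjugate, because $\sigma_1$ has repeated cycles of even length. So the lifting invariant is trivial. Also $t=1$, since $t$ divides every face valency. Composites with Belyi extending maps are dealt with in Appendix A.

• *The Dual Invariant*

Suppose that a solution with valencies (4.1) decomposes. We have $a>7b$, and $a\ne9b$ by coprimality. So the only pairs of faces with an allowed ratio are $\{1,4\}$ and $\{2,3\}$, and $\deg\phi=4$.

Both pairs are fibres of $\phi$. Otherwise two faces would be totally ramified, and the total ramification would be at least $2+3+3>6$. We may thus take $\phi\propto(z-1)^3(z-\mu)/z$. Its remaining critical points are the roots of $3z^2-2\mu z-\mu$.

The differential $df^2/f(f-1)$ has two double poles and one simple zero, and hence exactly one simple pole. Its pullback $q$ has no simple poles, and all four zeroes of $q$ lie over the simple zero. So the fibre of $\phi$ over the simple pole consists of two double points. This means that, for some $\nu$,
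$$(z-1)^3(z-\mu)-\nu z=\big(z^2-\tfrac23\mu z-\tfrac13\mu\big)^2 .$$
The constant terms give $\mu=9$. Since $(\mu,p)$ determines the dessin, at most one solution decomposes.

One does. Take
$$\phi=-\frac{(z-1)^3(z-9)}{64z}=1-\frac{(z^2-6z-3)^2}{64z}.$$
Let $f$ be the Belyi map, not necessarily clean, whose graph is a circle of $2b$ half-edges with a tail of $a-b$ half-edges attached at a zero of $f$. Place its poles, of orders $b$ and $a$, at $0$ and $\infty$. Place the free end of the tail at $1$. Then $f\circ\phi$ is a clean Belyi map with four trivalent vertices, all other vertices bivalent, and face valencies (4.1).

So exactly one $D_*\in\mathcal P(a,b)$ has an imprimitive dual. It has $\mu=9$ and forms a Galois orbit by itself.

• *The Drawings*

Under $\phi$, the circle lifts to a triangle with sides $b$ around site 2 and a loop of length $b$ around site 3. The four lifts of the tail join into two edges of length $a-b$. One is the stem of the loop. The other forms a bigon around site 1 with one side of the triangle. The lengths and charges are:

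| $\ell_r$ | $b$ (twice) | $b$ | $a-b$ | $a$ | $a-b$ |
|---|---|---|---|---|---|
| $v_r$ | $e_2+e_4$ | $e_1+e_2$ | $e_1+e_4$ | $e_3+e_4$ | $e_4-e_3$ |
| $-\rho v_r$ | $e_1+e_3$ | $e_3+e_4$ | $e_2+e_3$ | $e_1+e_2$ | $e_3-e_4$ |

The last row shows that $D_*$ is a necklace whose links have lengths $(b,b)$. One bead is a bigon with sides $a$ and $a-b$. The other is a loop of length $a-2b$ on a stem of length $b$, lying in the face adjacent to the side $a-b$.

Replacing the links by $(j,2b-j)$, for $0<j<2b$, gives $2b-1$ distinct members of $\mathcal P(a,b)$. The dual monodromy group separates $j=b$ from all the others.

• *An Explicit Check*

The construction of $f\circ\phi$ also works for $a=2$, $b=1$. The duality then predicts a dessin with faces of valencies $4,3,5$ at $z=0,1,9$ and a leaf at infinity. It is given by
$$(z^6+48z^5-126z^4+288z^3-675z^2+648z-216)^2-z^4(z-1)^3(z-9)^5=16(3z-2)^2(z^3+3z^2-9z+9)^3 .$$

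## 5. Conclusions And Open Questions

We have shown that a flavour symmetry of an auxiliary Seiberg-Witten curve matches the rigid vacua of different $U(N)$ theories, and that this matching respects the Galois action. It gives combinatorial invariants that see more than the confinement index and the standard group-theoretic invariants. Infinite families of unexpectedly rational dessins with full monodromy also arise from Hurwitz spaces [21], and it would be interesting to compare the two mechanisms.

Several questions remain open. Our construction needs four sites, and we do not know an analogue for more. We have not shown that the enlarged list of invariants is complete, nor compared it with the braid invariants of [5]. Finally, we have matched vacua and their number fields, but we do not claim that the dual theories are physically equivalent. Such an equivalence would be a step towards the strong conjecture of [1], which we have not settled.

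## Appendix A. Belyi Extending Maps Do Not Separate The Family

Let $\alpha$ be a Belyi extending map of degree $d$. Let $\beta$ belong to $\mathcal P(a,b)$, and put $n=6a$. The valency lists of $\alpha\circ\beta$ depend only on $\alpha$ and on those of $\beta$. We show that if $n$ is large in terms of $d$, the monodromy group $G\subset S_n\wr S_d$ of $\alpha\circ\beta$ contains $A_n^d$.

This suffices. The group $G$ is then the full preimage of its image in $\mathbb Z_2\wr S_d$. That image is the monodromy group of $\alpha$ composed with the discriminant double cover of $\beta$, and this double cover depends only on the valency lists.

Let $x_1,\dots,x_d$ be the roots of $\alpha(x)=v$ over $\mathbb C(v)$. Let $K$ be the field generated by them and by the square roots of the discriminants of the equations $\beta(z)=x_j$. Then $[K:\mathbb C(x_j)]\le\Delta$, where $\Delta=2^dd!$. For $n>\Delta$ each equation has Galois group $A_n$ over $K$, since $A_n$ has no proper subgroup of index less than $n$.

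Suppose that $G$ does not contain $A_n^d$. A subgroup of a product of nonabelian simple groups that surjects onto every pair of factors is the whole product. So, by Goursat's lemma, two of the equations, say $j\ne k$, have the same splitting field over $K$. As $n>6$, every subgroup of index $n$ in $A_n$ is a point stabilizer. The two equations therefore have roots $\zeta_j,\zeta_k$ with $K(\zeta_j)=K(\zeta_k)$. Call this field $M$.

On the curve with function field $M$, both $\zeta_j$ and $\zeta_k$ have degree at most $\Delta$. They satisfy an irreducible relation of bidegree at most $(\Delta,\Delta)$, and $d\zeta_j/d\zeta_k$ is, up to sign, the ratio of its partial derivatives. Since $\deg Q\le4$, the function $\zeta_j^*q/\zeta_k^*q$ has degree bounded in terms of $\Delta$ alone.

On the other hand, $\zeta_j^*q=dx_j^2/x_j(x_j-1)$ by (1.2), and likewise for $k$. So this function lies in $K$, and its degree is a multiple of $[M:K]=n$. For large $n$ it must be constant.

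Write $x_j=(2-\lambda_j-\lambda_j^{-1})/4$, and similarly for $k$. Then $d\log\lambda_j$ and $d\log\lambda_k$ are proportional, and comparing residues shows that the ratio is rational. Hence
$$\lambda_j=c_js^{m_j},\qquad\lambda_k=c_ks^{m_k}$$
for some algebraic function $s$, constants $c_j,c_k$ and nonzero integers $m_j,m_k$.

Let $E_j$ and $E_k$ be the splitting fields of the two equations over $\mathbb C(s)$. Their groups contain $A_n$, since $\mathbb C(s)$ is a dihedral extension of $\mathbb C(x_j)$ and of $\mathbb C(x_k)$. The root $\zeta_k$ has degree at most $\Delta<n$ over $E_j$. So ${\rm Gal}(E_jE_k/E_j)$ is an intransitive normal subgroup of ${\rm Gal}(E_k/\mathbb C(s))$, and is therefore trivial. By symmetry, $E_j=E_k$.

On $s\in\mathbb C^*$, the function $x_j$ has double zeroes where $\lambda_j=1$, and $x_j-1$ has double zeroes where $\lambda_j=-1$. Since $\sigma_0^2\ne1$ and $\sigma_1^2=1$, the branch points of $E_j$ in $\mathbb C^*$ are exactly the solutions of $\lambda_j=1$. The same holds for $k$, so the equations $c_js^{m_j}=1$ and $c_ks^{m_k}=1$ have the same solutions. This forces $\lambda_j=\lambda_k^{\pm1}$, and hence $x_j=x_k$, a contradiction.
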